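\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HK}{HolK}
\DeclareMathOperator{\HBD}{HBD}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extremal Weil-Petersson curvatures]{On the extremal Weil-Petersson holomorphic sectional curvatures of the moduli space of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

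\begin{abstract}
We determine the maximal Weil-Petersson holomorphic sectional curvature at every closed hyperbolic surface, up to a universal factor and with no assumption on the injectivity radius. Next we show that its supremum over the moduli space of genus $g$ is $-\kappa_g/(2\pi(g-1))$ with $1.0162\leq\kappa_g<1.0164$ for every $g\geq2$. In particular the Tromba-Wolpert bound is not asymptotically sharp. Finally we prove that every surface has a direction of holomorphic sectional curvature at most $-11/(30\pi)$, and that this constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\MM_g$, $g\geq2$, denote the moduli space of closed hyperbolic surfaces of genus $g$, with its Weil-Petersson metric. The tangent space at $X$ is the space $\HBD(X)$ of harmonic Beltrami differentials, and we write $\HK(\mu)$ for the holomorphic sectional curvature along $\mu\neq0$. Tromba \cite{Tro86} and Wolpert \cite{Wol86} proved Royden's conjecture that
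\begin{equation}\label{TW}
\HK(\mu)\leq-\frac1{2\pi(g-1)}.
\end{equation}
Lower bounds in terms of the systole $\sys(X)$ were found by Teo \cite{Teo09} and Bridgeman-Wu \cite{BW21}, among others.

The starting point of this paper is the work of Wu \cite{Wu17}. He proved that $\max_\mu\HK(\mu)\asymp-1/g$ at surfaces with $\inj(X)\geq\epsilon_0>2\ln(3+2\sqrt2)$, and he pointed out that the optimal form of \eqref{TW} was unknown. We address both the hypothesis and the constant.

Let $\alpha_1,\dots,\alpha_k$ be the primitive closed geodesics of $X$ of length at most $1$. They are simple and disjoint. Set
\[
N(X)=(3g-3-k)+\sum_{i=1}^k\ell_{\alpha_i}(X).
\]

\begin{theorem}\label{mt-1}
For every $g\geq2$ and every $X\in\MM_g$,
\[
\max_{\mu\in\HBD(X)}\HK(\mu)\asymp-\frac1{N(X)}.
\]
\end{theorem}

Thus Wu's conclusion holds exactly when $N(X)\asymp g$. It fails, for instance, when all the curves of a pants decomposition have length $o(1)$. It holds on every thick part, with constants depending on the thickness; this special case can also be extracted from \cite{Teo09} and Berger's averaging formula \cite{Ber66}. It also holds whenever $k\leq g$. Mirzakhani-Petri \cite{MP19} showed that, for the Weil-Petersson probability measure, $k$ converges in law to a Poisson variable. So we get the following.

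\begin{corollary}
There is a universal $C>0$ such that, with probability tending to $1$ as $g\to\infty$, a surface in $\MM_g$ satisfies $-C/g\leq\max_\mu\HK(\mu)\leq-1/(Cg)$.
\end{corollary}

Our second result locates the optimal constant in \eqref{TW} to within $0.02\%$, in all genera at once.

\begin{theorem}\label{mt-2}
Define $\kappa_g$ by
\[
\sup_{X\in\MM_g}\ \max_{\mu\in\HBD(X)}\HK(\mu)=-\frac{\kappa_g}{2\pi(g-1)}.
\]
Then, for every $g\geq2$,
\[
1.0162\leq\kappa_g<1.0164.
\]
\end{theorem}

As far as we know, the previous information was $1\leq\kappa_g\leq C$, by \eqref{TW} and \cite{Wu17}. The upper bound in Theorem \ref{mt-2} comes from an explicit differential attached to the $(2,3,9)$ triangle group. We expect this differential to be exactly extremal, so that $\kappa_g$ is independent of $g$. We have not proved this.

The proof uses the spectral identities and the linear programming method of the hyperbolic bootstrap, due to Kravchuk-Maz\'a\v c-Pal \cite{KMP24} and Bonifacio \cite{Bon22}. Radcliffe \cite{Rad24} made their relation to Rankin-Cohen brackets explicit. The orbifold that we use appears in \cite{KMP24} as a numerical near-extremizer for the first Laplace eigenvalue. Our contribution is to apply the method to the curvature, from both sides, with certificates that can be checked by hand.

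That the norm of a holomorphic differential cannot be nearly constant was also shown, in terms of $L^1$ and $L^2$ norms, by Hedenmalm \cite{Hed20} and Lin \cite{Lin26}. Lin deduced that every Kodaira fibration has Chern slope at most $3-10^{-12}$, improving Liu's bound $c_1^2<3c_2$ \cite{Liu96}. Inserting Theorem \ref{mt-2} in Liu's argument gives more.

\begin{corollary}\label{kod}
Every Kodaira fibration $S$ satisfies $c_1^2(S)<2.9841\,c_2(S)$.
\end{corollary}

We turn to the minimal curvature. It is bounded above by a uniform negative constant on sufficiently thick surfaces by Wolf-Wu \cite{WW18}, on random surfaces by \cite{Wu17}, and on all surfaces by Wu \cite{Wu24}. We find the best constant.

\begin{theorem}\label{mt-3}
For every $g\geq2$ and every $X\in\MM_g$,
\[
\min_{\mu\in\HBD(X)}\HK(\mu)\leq-\frac{11}{30\pi}.
\]
The left side converges to $-\frac{11}{30\pi}$ along any sequence of closed surfaces whose injectivity radii tend to infinity.
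\end{theorem}

As in \cite{Wu17}, let $h(X)$ be the minimal Riemannian sectional curvature at $X$ divided by the maximal one. It was shown there that $h\to\infty$ in probability. In fact this holds uniformly.

\begin{corollary}\label{ratio}
For every $X\in\MM_g$,
\[
h(X)\geq\frac{\min_\mu\HK(\mu)}{\max_\mu\HK(\mu)}\asymp\frac{N(X)}{\min\{1,\sys(X)\}}\geq3g-3.
\]
\end{corollary}

\noindent\textbf{Notation.} The letters $c,C$ denote positive universal constants, and $f_1\asymp f_2$ means $1/C\leq f_1/f_2\leq C$. We write $\|\cdot\|$ for the $L^2$ norm, $(a)_m=a(a+1)\cdots(a+m-1)$, and $F(a,b;c;\cdot)$ for the hypergeometric function.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{np} collects background. Theorem \ref{mt-1} is proved in Section \ref{s1}. We derive the spectral identities in Section \ref{si} and construct the nearly extremal differential in Section \ref{const}. Section \ref{s2} contains the proofs of Theorem \ref{mt-2} and Corollary \ref{kod}, and Section \ref{s3} those of Theorem \ref{mt-3} and Corollary \ref{ratio}.

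\section{Notations and Preliminaries}\label{np}

\subsection{Hyperbolic disk}
We write $X=\Gamma\backslash\DD$, where $\DD$ carries the metric $\rho|dz|^2$ with $\rho=4(1-|z|^2)^{-2}$. The function $v(z)=1-|z|^2$ satisfies
\[
\int_\DD v^a\,dA=\frac{4\pi}{a-1},\qquad \Delta v^a=a(a-1)v^a-a^2v^{a+1}\qquad(a>1).
\]
On $\DD$ the operator $D=-2(\Delta-2)^{-1}$ has a kernel $G(z,w)$, which is a positive decreasing function of the distance and has integral $1$. Acting on bounded $\Gamma$-invariant functions, this kernel gives the operator $D$ of $X$. The formulas above give $D(v^4)=\frac29(v^2+v^3)$, and hence
\begin{equation}\label{c0}
\int_\DD D(v^4)\,v^4\,dA=\frac{44\pi}{135}.
\end{equation}

\subsection{Bergman projection}
Elements of $\HBD(X)$ have the form $\mu=\overline\varphi/\rho$, with $\varphi$ a holomorphic quadratic differential. Let $\Pi$ be the orthogonal projection onto harmonic Beltrami differentials. On $\DD$ its kernel at $(0,z)$ has modulus $\frac3{4\pi}v(z)^2$. Acting on bounded $\Gamma$-invariant differentials, the same kernel gives the projection of $X$ \cite{Ahl61}. Therefore
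\begin{equation}\label{proj}
\|\Pi\nu\|_\infty\leq3\|\nu\|_\infty.
\end{equation}

For $m\geq2$, let $B_m(p)$ be the maximum of the squared pointwise norm at $p$ over holomorphic $m$-differentials of unit $L^2$ norm. If $p$ lifts to $0$, the Poincar\'e series for the Bergman kernel and the Riemann-Roch theorem give
\begin{equation}\label{berg}
B_m(p)=\frac{2m-1}{4\pi}\sum_{\gamma\in\Gamma}\gamma'(0)^m>0,\qquad\int_XB_m\,dA=(2m-1)(g-1).
\end{equation}
We also use the mean value inequality $|\mu(p)|^2\leq C(r)\int_{B(p;r)}|\mu|^2dA$, valid for $r\leq\inj(p)$ \cite[Proposition 3.1]{Teo09}.

\subsection{Weil-Petersson curvature}
With the normalization of \cite{Wu17}, the Tromba-Wolpert formula reads
\[
\HK(\mu)=-\frac{2I(\mu)}{\|\mu\|^4},\qquad I(\mu)=\int_XD(|\mu|^2)\,|\mu|^2\,dA.
\]
By \cite[Proposition 2.7]{WW18},
\begin{equation}\label{L4}
\frac13\int_X|\mu|^4dA\leq I(\mu)\leq\int_X|\mu|^4dA.
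\end{equation}

\subsection{Collars}
Let $\alpha$ be a primitive closed geodesic of length $\ell\leq1$. Near $\alpha$ we use the coordinate $w=x+iy$, $x\in\mathbb R/\ell\mathbb Z$, in which the metric is $|dw|^2/\cos^2y$. By the collar theorem \cite[Chapter 4]{Bus92}, the annuli $\{|y|\leq\frac\pi2-\frac\ell2\}$ are embedded and pairwise disjoint. Outside the smaller annuli $\mathcal C_\alpha=\{|y|\leq\frac\pi2-\ell\}$, the injectivity radius is at least $\operatorname{arcsinh}\frac12$. We call $A_\alpha=\{|y|\leq\frac\pi4\}$ the \emph{core}; its area is $2\ell$.

Write
\[
\varphi=f\,dw^2,\qquad f=\sum_na_ne^{2\pi inw/\ell}=f_-+a_0+f_+,
\]
according to the sign of $n$. Then $|\mu|=|f|\cos^2y$ and $|\mu|^2dA=|f|^2\cos^2y\,dx\,dy$.

Let $\nu_\alpha$ equal $d\overline w/dw$ on $A_\alpha$ and $0$ elsewhere. Then $\langle\mu,\nu_\alpha\rangle=\frac\pi2\ell\,\overline{a_0}$. By Gardiner's formula $d\ell_\alpha(\mu)=\ell\operatorname{Re}a_0$, this says that $\Pi\nu_\alpha=\frac\pi2\grad\ell_\alpha$. Riera's formula \cite{Rie05} gives $\langle\grad\ell_\alpha,\grad\ell_\beta\rangle\geq\frac2\pi\ell_\alpha\delta_{\alpha\beta}$ for equal or disjoint simple closed geodesics. Hence, for any collection of our geodesics,
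\begin{equation}\label{riera}
\Big\|\sum_\alpha\Pi\nu_\alpha\Big\|^2\geq\frac\pi2\sum_\alpha\ell_\alpha.
\end{equation}

The next lemma is a variant of \cite[Proposition 3.3]{BW21}.

\begin{lemma}\label{collar}
Let $R_\alpha=\{\frac\ell2\leq\frac\pi2-y\leq\ell\}$. Then
\[
\sup_{\mathcal C_\alpha}|f_-|^2\cos^4y+\int_{\mathcal C_\alpha}|f_-|^2\cos^2y\,dx\,dy\leq C\int_{R_\alpha}|\mu|^2dA.
\]
The same holds for $f_+$ and the opposite ring. Consequently
\begin{equation}\label{sup}
\|\mu\|_\infty^2\leq C\Big(\|\mu\|^2+\max_\alpha|a_0(\alpha)|^2\Big)\leq\frac{C\|\mu\|^2}{\min\{1,\sys(X)\}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $d=\frac\pi2-y$ and $M^2=\int_{R_\alpha}|\mu|^2dA$. For $n\geq1$, the mode of index $-n$ has modulus $c_ne^{-2\pi nd/\ell}$ for some $c_n\geq0$. Parseval's identity on $\frac\ell2\leq d\leq\frac{3\ell}4$ gives $c_n\leq C\ell^{-2}e^{3\pi n/2}M$. Summing over $n$,
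\[
|f_-|\leq C\ell^{-2}e^{-2\pi d/\ell}M\qquad(d\geq\ell).
\]
Since $\cos y\leq d$, the first claim follows. The first inequality of \eqref{sup} follows from this inside the annuli $\mathcal C_\alpha$, and from the mean value inequality outside them. For the second, Parseval's identity on the core gives $\ell|a_0|^2\leq C\|\mu\|^2$.
\end{proof}

\section{Proof of Theorem \ref{mt-1}}\label{s1}

\subsection{Two nearly flat directions}

\begin{proposition}\label{flat}
There is $\mu\in\HBD(X)$ with $\HK(\mu)\geq-C/N(X)$.
\end{proposition}

\begin{proof}
\textsl{Case (a): $\sum\ell_{\alpha_i}\geq N(X)/2$.} Take $\mu=\Pi(\sum\nu_{\alpha_i})$. The cores are disjoint, so $\|\mu\|_\infty\leq3$ by \eqref{proj}. By \eqref{L4} and \eqref{riera},
\[
\HK(\mu)\geq-\frac{2\|\mu\|_\infty^2}{\|\mu\|^2}\geq-\frac C{N(X)}.
\]

\textsl{Case (b): $3g-3-k\geq N(X)/2$.} Let $W\subset\HBD(X)$ be the subspace on which $a_0(\alpha_i)=0$ for all $i$. Its dimension $m$ is at least $3g-3-k$. Let $B_W=\sum|\mu_j|^2$ for an orthonormal basis $\{\mu_j\}$ of $W$. Then $\int_XB_W\,dA=m$. Also $B_W(p)$ is the maximum of $|\mu(p)|^2$ over unit $\mu\in W$, so $B_W\leq C$ by \eqref{sup}. The average of $\int_X|\mu|^4dA$ over the unit sphere of $W$ equals
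\[
\frac2{m(m+1)}\int_XB_W^2\,dA\leq\frac{2C}{m+1}.
\]
Some unit $\mu$ does at least as well as the average, and \eqref{L4} concludes.
\end{proof}

\subsection{A mass estimate on thin pairs of pants}

\begin{lemma}\label{pants}
There is a universal $\epsilon\in(0,\frac12)$ with the following property. Let $Y\subset X$ be a pair of pants whose boundary geodesics have length at most $\epsilon$, and let $A_Y\subset Y$ be the union of the three adjacent half cores. Then
\[
\int_Y|\mu|^2dA\leq C\int_{A_Y}|\mu|^2dA,\qquad\forall\mu\in\HBD(X).
\]
\end{lemma}

\begin{proof}
Otherwise there are $Y_j$ with boundary lengths tending to $0$, and $\mu_j$ with
\[
\int_{Y_j}|\mu_j|^2dA=1,\qquad\int_{A_{Y_j}}|\mu_j|^2dA\to0.
\]
Orient each collar so that $Y_j$ lies on the side $y\geq0$. Let $Y_j'$ be $Y_j$ with the three annuli $\{0\leq y<\frac\pi2-\ell\}$ removed.

The $Y_j$ converge geometrically to the thrice-punctured sphere, and the $Y_j'$ converge to the compact part bounded by the horocycles of length $1$. By the mean value inequality, a subsequence of the $\varphi_j$ converges locally uniformly to a square-integrable holomorphic quadratic differential. It has at most simple poles at the three punctures, so it vanishes. Hence $\int_{Y_j'}|\mu_j|^2dA\to0$.

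On each removed annulus, $f_-$ and $a_0+f_+$ are orthogonal. The mass of $f_-$ tends to $0$ by Lemma \ref{collar}, because $R_\alpha\subset Y_j'$. The function $\cos^2y\int|a_0+f_+|^2dx$ is non-increasing for $y\geq0$. So the mass of $a_0+f_+$ is at most twice its mass on the half core, which tends to $0$. Thus $\int_{Y_j}|\mu_j|^2dA\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-1}]
Cut $X$ along its $k'$ primitive closed geodesics of length at most $\epsilon$. Let $S$ be the union of the pieces that are not pairs of pants, together with the sets $A_Y$ of the pieces that are.

A piece of genus $g'$ with $n$ boundary curves which is not a pair of pants has area $2\pi(2g'-2+n)\leq4\pi(3g'-3+n)$. The numbers $3g'-3+n$ add up to $3g-3-k'$. Hence
\[
\Area(S)\leq4\pi(3g-3-k')+2\sum_{\ell_\alpha\leq\epsilon}\ell_\alpha\leq\frac{4\pi}\epsilon N(X).
\]
By Lemma \ref{pants} and the Cauchy-Schwarz inequality, every $\mu$ satisfies
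\[
\|\mu\|^4\leq C\Big(\int_S|\mu|^2dA\Big)^2\leq C\,N(X)\int_X|\mu|^4dA.
\]
So $\HK(\mu)\leq-c/N(X)$ by \eqref{L4}. Proposition \ref{flat} gives the opposite bound for the maximum.
\end{proof}

\section{Spectral identities}\label{si}

Scale $\mu=\overline\varphi/\rho$ so that $u=|\mu|^2$ has mean $1$ on $X$. Let $0=\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of $-\Delta$, and let $w_j$ be the mean square of the component of $u$ in the $j$-th eigenspace. Thus $w_0=1$. Write
\[
\langle H\rangle=\sum_{j\geq1}w_jH(\lambda_j).
\]
Since $u$ is smooth, this converges for $H$ of polynomial growth. The curvature formula becomes
\begin{equation}\label{E}
E(\mu):=-2\pi(g-1)\HK(\mu)=1+\Big\langle\frac2{\lambda+2}\Big\rangle.
\end{equation}

For $\varphi=f\,dz^2$, the Rankin-Cohen bracket \cite{Zag94}
\[
[\varphi,\varphi]_n=\sum_{r+s=n}(-1)^r\binom{n+3}r\binom{n+3}sf^{(r)}f^{(s)}\,dz^{4+n}
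\]
commutes with M\"obius transformations, and it vanishes for odd $n$. Put
\[
\pi_k(\lambda)=\prod_{i=0}^{k-1}\big(\lambda+i(i+1)\big),\qquad p_n(\lambda)=\sum_{k=0}^n\frac{(-n)_k(n+7)_k}{\big((4)_k\,k!\big)^2}\,\pi_k(\lambda).
\]
The following identities are those of \cite{KMP24,Bon22,Rad24}. We include a proof in our normalization.

\begin{proposition}\label{cross}
For each $n\geq0$, the sum $\sum_{j\geq0}w_jp_n(\lambda_j)$ is a positive multiple of $\|[\varphi,\varphi]_n\|^2$.
\end{proposition}

\begin{proof}
The operator $L=z^2\partial_z+4z+w^2\partial_w+4w$ is the raising operator on differentials that are quadratic in each of $z$ and $w$. The polynomials $L^m(w-z)^n$ form a basis of $\mathbb C[z,w]$.

Regard the $n$-th bracket as a linear map on functions of $(z,w)$, scaled to send $(w-z)^n$ to $1$. It kills $(w-z)^{n'}$ for $n'\neq n$. By equivariance it sends $L^m(w-z)^n$ to $(8+2n)_mz^m$. On the other hand, setting $z=0$ in $L^m(w-z)^n$ gives $(4+n)_mw^{n+m}$. Hence, if $\psi_{n,m}$ is the $m$-th Taylor coefficient of the scaled bracket of $\varphi$,
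\begin{equation}\label{ope}
f(0)f(w)=\sum_{n,m\geq0}\frac{(4+n)_m}{(8+2n)_m}\,\psi_{n,m}\,w^{n+m}.
\end{equation}

Apply this to $\sigma^*\varphi$ for $\sigma\in\Aut(\DD)$, so that each $\psi_{n,m}$ becomes a function on $\Gamma\backslash\Aut(\DD)$. These functions are pairwise orthogonal. Indeed, different $n$ give different eigenvalues $(4+n)(3+n)$ of the Casimir operator, and for fixed $n$, different $m$ give different characters of the rotation group. By invariance of Haar measure, the mean of $|\sum_m\psi_{n,m}w^m|^2(1-|w|^2)^{8+2n}$ is independent of $w$. Therefore
\[
\|\psi_{n,m}\|^2=\frac{(8+2n)_m}{m!}\,\|\psi_{n,0}\|^2.
\]

Let $s=|w|^2$ and $y=-s/(1-s)$. By \eqref{ope} and Pfaff's transformation, the mean over $\sigma$ of $u(\sigma(0))u(\sigma(w))$ is
\[
(1-s)^4\sum_lb_l\,s^lF(4+l,4+l;8+2l;s)=\sum_lb_l(-y)^lF(4+l,4+l;8+2l;y),
\]
where $b_l$ is a positive multiple of $\|[\varphi,\varphi]_l\|^2$. The same mean equals $\sum_jw_j\Phi_{\lambda_j}$, where $\Phi_\lambda=\sum_k\pi_k(\lambda)y^k/k!^2$ is the spherical function. Comparing Taylor coefficients,
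\[
\sum_{j\geq0}w_j\frac{\pi_k(\lambda_j)}{k!^2}=\sum_{l\leq k}(-1)^lb_l\frac{(4+l)_{k-l}^2}{(k-l)!\,(8+2l)_{k-l}}.
\]
Multiply by $(-n)_k(n+7)_k/(4)_k^2$ and sum over $k\leq n$. The coefficient of $b_l$ is
\[
(-1)^l\frac{(-n)_l(n+7)_l}{(4)_l^2}\,F(l-n,\,n+7+l;\,8+2l;\,1).
\]
By the Chu-Vandermonde identity the last factor equals $(1+l-n)_{n-l}/(8+2l)_{n-l}$. So the coefficient vanishes for $l<n$, and it is positive for $l=n$.
\end{proof}

Define
\begin{align*}
Q_3&=\lambda^2-19\lambda+48,\\
Q_4&=143\lambda^3-3008\lambda^2+10512\lambda,\\
Q_5&=\lambda^4-60\lambda^3+848\lambda^2-2556\lambda,\\
Q_7&=\lambda^6-133\lambda^5+243700\lambda^3-4164736\lambda^2+13251888\lambda.
\end{align*}

\begin{corollary}\label{rules}
We have
\[
\langle\lambda-2\rangle=2,\qquad\langle\lambda Q_3\rangle=\langle\lambda Q_5\rangle=\langle\lambda Q_7\rangle=0,\qquad\langle\lambda Q_4\rangle\geq0.
\]
The last inequality is an equality if $[\varphi,\varphi]_4=0$.
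\end{corollary}

\begin{proof}
Expanding the definition gives $p_1=1-\lambda/2$ and
\begin{align*}
720\,(p_3-p_1)&=-11\lambda Q_3,\\
100800\,(p_4-p_1)&=\lambda(Q_4-2140Q_3),\\
403200\,(p_5-p_1)&=-13\lambda(3Q_5+820Q_3),\\
1524096000\,(p_7-p_1)&=-\lambda(323Q_7+2034424Q_5+53701200Q_3).
\end{align*}
Now apply Proposition \ref{cross} with $n=1,3,4,5,7$.
\end{proof}

\section{Construction of the nearly extremal differential}\label{const}

Let $T$ be the hyperbolic triangle with angles $\frac\pi2,\frac\pi3,\frac\pi9$.

\subsection{The differential}

\begin{proposition}\label{ex}
For every $g\geq2$ there are $X\in\MM_g$ and a holomorphic quadratic differential $\varphi\neq0$ on $X$ such that $[\varphi,\varphi]_4=0$ and the lift of $|\varphi|/\rho$ to $\DD$ is invariant under the reflections in the sides of $T$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the $x$-sphere with cone points of order $2$ at the cube roots of unity and of order $3$ at $\infty$. The map $t=x^3$ makes $\mathcal O$ a triple cover of the $(2,3,9)$ orbifold, which is the double of $T$. Take
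\[
\varphi=\frac{dx^2}{x^3-1}.
\]
Its lift to $\DD$ is holomorphic. Its zeros are simple and lie at the points of order $9$. The differential $\varphi^3=dt^6/(729\,t^4(t-1)^3)$ is defined on the $t$-sphere and has real coefficients. This gives the invariance of $|\varphi|/\rho$.

Place a zero of $\varphi$ at the origin. The rotation by $\zeta=e^{2\pi i/9}$ preserves $\varphi^3$. Since $\varphi$ begins with a multiple of $z\,dz^2$, the rotation multiplies $\varphi$ by $\zeta^3$. So it multiplies $\psi=[\varphi,\varphi]_4=\sum c_mz^m\,dz^8$ by $\zeta^6$, and $c_m=0$ unless $m\equiv7\pmod9$. Hence $\psi/\varphi^4$ is a holomorphic function on $\mathcal O$ which vanishes at the zero of $\varphi$. Thus $\psi=0$.

The orbifold group of $\mathcal O$ is $\langle a,b,c,d\mid a^2,b^2,c^2,d^3,abcd\rangle$. Map it onto $\mathbb Z/2\times S_3$ by
\[
a\mapsto(1,e),\qquad b\mapsto(1,(12)),\qquad c\mapsto(0,(23)).
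\]
Then $d$ has image of order $3$, so the kernel is torsion free, of index $12$. Since $\chi(\mathcal O)=-\frac16$, the kernel is a surface group of genus $2$. Let $X$ be a cyclic cover of degree $g-1$ of that surface.
\end{proof}

\subsection{Two eigenvalue bounds}
Let $0<\Lambda_1\leq\Lambda_2\leq\cdots$ be the positive Neumann eigenvalues of $T$, counted with multiplicity.

\begin{lemma}\label{neu}
$\Lambda_1\geq4\pi^2/3>13$ and $\Lambda_2\geq4\pi^2>39$.
\end{lemma}

\begin{proof}
Let $T_0$ be the Euclidean triangle with vertices $(0,0)$, $(1,0)$, $(1,1/\sqrt3)$. Its reflection group contains the triangular lattice of side $2$. Its Neumann eigenfunctions are the sums of exponentials over the dihedral orbits in the dual lattice, so its spectrum begins $0,\ 4\pi^2/3,\ 4\pi^2$. By the min-max principle, it suffices to find a $1$-Lipschitz homeomorphism $T_0\to T$ with constant Jacobian.

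Use polar coordinates $(r,\theta)$ at the vertex of angle $\frac\pi9$, with $\theta=0$ along the leg. This leg has length $a$, where $\cosh a=\cos\frac\pi3/\sin\frac\pi9=1.46190\ldots$. Write $T=\{r\leq R(\theta)\}$ and $V=\cosh R-1$, so that $0.4619\leq V\leq0.5863$. Let $\tau\in[0,1/\sqrt3]$ be the cotangent of the angle at which the ray $\theta$ meets the opposite side. Hyperbolic trigonometry gives
\[
V(V+2)=(1+\tau^2)\sinh^2a,\qquad\frac{dV}{d\theta}=V(V+2)\tau.
\]
Put $\beta=\Area(T)=\frac\pi{18}$ and $\xi=\beta^{-1}\int_0^\theta V\,d\theta\in[0,1]$. Then
\[
\beta\,\frac{d\xi}{d\tau}=\frac{\sinh^2a}{(V+1)(V+2)}
\]
is decreasing, so $\xi$ is concave in $\tau$. Comparing with the chord and with the tangent at $0$ gives $\sqrt3\,\tau\leq\xi\leq1.82\,\tau$. It follows that
\[
2V\leq2(\cosh a-1)+\frac{\sinh^2a}{\cosh a}\,\tau^2\leq0.924+0.26\,\xi^2,
\]
and that $b:=\beta(V+2)\tau$ satisfies $0.236\,\xi\leq b\leq0.261\,\xi$.

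Send $(t,t\xi/\sqrt3)\in T_0$ to the point $(r,\theta)$ with $\cosh r-1=t^2V(\theta)$. The two area forms are $t\,dt\,d\xi/\sqrt3$ and $2\beta t\,dt\,d\xi$, so the Jacobian is constant. With $\omega=t\,d\xi$, the Euclidean metric is $dt^2+\frac13(\xi\,dt+\omega)^2$. The hyperbolic metric is
\[
\frac{(2V\,dt+b\,\omega)^2}{V(2+t^2V)}+\frac{\beta^2(2+t^2V)}V\,\omega^2\leq\frac{(2V\,dt+b\,\omega)^2}{2V}+0.163\,\omega^2.
\]
In the basis $dt,\omega$, the Euclidean metric minus the right side has entries
\begin{align*}
m_{11}&=1+\tfrac13\xi^2-2V\geq0.076+0.073\,\xi^2\geq0.149\,\xi^2,\\
|m_{12}|&=|\tfrac13\xi-b|\leq0.098\,\xi,\\
m_{22}&=\tfrac13-0.163-\tfrac{b^2}{2V}\geq0.096.
\end{align*}
Since $0.149\cdot0.096>0.098^2$, this matrix is positive semidefinite.
\end{proof}

The spectral identities improve the first of these bounds almost to the true value, which is about $15.79$ by the numerics of \cite{KMP24}.

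\begin{proposition}\label{gap}
$\Lambda_1>15.75$.
\end{proposition}

\begin{proof}
Take $\varphi$ from Proposition \ref{ex}. By reflection invariance, $w_j=0$ unless $\lambda_j$ is a Neumann eigenvalue of $T$. By Corollary \ref{rules}, $\langle\lambda P\rangle=0$ for
\begin{align*}
P&=Q_7-2000Q_5+3700Q_4-19500000Q_3\\
&=\lambda^6-133\lambda^5-2000\lambda^4+892800\lambda^3-36490336\lambda^2\\
&\qquad+427758288\lambda-936000000.
\end{align*}
We claim that $P>0$ on $[13,15.75]\cup[39,\infty)$.

On $[13,15.75]$ we have $P'''=120\lambda^3-7980\lambda^2-48000\lambda+5356800>0$, and $P''(15.75)<-3\cdot10^6$. So $P$ is concave there. Moreover $P(13)=317795400$ and $P(15.75)=758781.6\ldots$ are positive.

For $\lambda\geq39$, write $P=(\lambda-39)q+96818670$, where
\[
q=(\lambda-79)^2(\lambda^3+64\lambda^2-1795\lambda-11208)-857391(\lambda-79)+28697769.
\]
The cubic factor is increasing, so it is at least its value $75450$ at $\lambda=39$. Since $857391^2<4\cdot75450\cdot28697769$, we get $q>0$. This proves the claim.

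If $\Lambda_1\leq15.75$, then Lemma \ref{neu} shows that $P$ is positive at every $\Lambda_i$. Then $\langle\lambda P\rangle=0$ forces $w_j=0$ for all $j\geq1$, which contradicts $\langle\lambda-2\rangle=2$.
\end{proof}

\section{Proof of Theorem \ref{mt-2} and Corollary \ref{kod}}\label{s2}

By \eqref{E}, $\kappa_g$ is the infimum of $E(\mu)$ over all $X\in\MM_g$ and all $\mu\neq0$.

\begin{proof}[Proof of the upper bound in Theorem \ref{mt-2}]
Take the differential of Proposition \ref{ex}. By Proposition \ref{gap}, every $j\geq1$ with $w_j\neq0$ has $\lambda_j>15.75$. Hence
\[
E(\mu)-1=\Big\langle\frac{2(\lambda-2)}{\lambda^2-4}\Big\rangle\leq\frac{2\langle\lambda-2\rangle}{15.75^2-4}=\frac4{244.0625}<0.0164.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{mt-2}]
Let $X$ and $\mu$ be arbitrary. Set
\begin{align*}
U&=19500Q_3-3Q_4+5Q_5\\
&=5\lambda^4-729\lambda^3+32764\lambda^2-414816\lambda+936000,\\
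H&=\frac2{\lambda+2}-0.0081\,(\lambda-2)+6\cdot10^{-9}\,\lambda U.
\end{align*}
By Corollary \ref{rules}, $\langle\lambda U\rangle\leq0$, and so $\langle H\rangle\leq E(\mu)-1-0.0162$. It therefore suffices to show that $H>0$ on $[0,\infty)$.

Expanding, we find
\[
5\cdot10^8(\lambda+2)H=(\lambda-16)^2Z+7786368(\lambda-16)+3785536,
\]
where
\begin{align*}
Z&=15\lambda^4-1677\lambda^3+36414\lambda^2+546696\lambda+4441392\\
&=(\lambda-62)^2(15\lambda^2+183\lambda+1446)+22548(\lambda-62)+280944.
\end{align*}
Since $22548^2<4\cdot1446\cdot280944$, the second expression shows that $Z>0$ for $\lambda\geq0$. Hence $H>0$ for $\lambda\geq16$.

For $0\leq\lambda\leq16$ we have $1677\lambda<36414$, so the first expression gives $Z\geq4441392$. Since $7786368^2<4\cdot4441392\cdot3785536$, we again get $H>0$.
\end{proof}

\begin{remark}
The lower bound uses only one inequality from Corollary \ref{rules}, namely $\|[\varphi,\varphi]_4\|^2\geq0$, and our example makes it an equality. This is why we expect the example to be extremal. The results of \cite{Rad24} on related problems suggest that linear programming alone will not close the remaining gap.
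\end{remark}

\begin{proof}[Proof of Corollary \ref{kod}]
We follow Liu \cite{Liu96}; see also \cite[Section 2]{Lin26}. Let $S\to\Sigma$ have fiber genus $g$ and base genus $b$. Then $c_2=(2g-2)(2b-2)$ and $c_1^2=K_{S/\Sigma}^2+2c_2$.

In a local coordinate $t=x+iy$ on $\Sigma$, let $\eta=\|\mu_t\|^2$, where $\mu_t$ is the harmonic representative of the Kodaira-Spencer class of $\partial_t$. By \cite{Wol86}, $K_{S/\Sigma}^2=\pi^{-2}\int_\Sigma\eta\,dx\,dy$. Holomorphic sectional curvature decreases on complex submanifolds, so away from the finitely many zeros of $\eta$,
\[
\partial_t\partial_{\bar t}\ln\eta\geq\frac{\kappa_g}{2\pi(g-1)}\,\eta.
\]
By the Gauss-Bonnet theorem, the integral of the left side is at most $\pi(2b-2)$. Hence $K_{S/\Sigma}^2\leq c_2/\kappa_g<0.9841\,c_2$.
\end{proof}

\section{Proof of Theorem \ref{mt-3} and Corollary \ref{ratio}}\label{s3}

We must compare $\max_{\|\mu\|=1}I(\mu)$ with $\frac{11}{60\pi}$.

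\subsection{A direction of definite curvature}

\begin{proposition}\label{low}
Every $X\in\MM_g$ carries a unit $\mu\in\HBD(X)$ with $I(\mu)\geq\frac{11}{60\pi}$.
\end{proposition}

\begin{proof}
Consider bounded holomorphic differentials $\Psi(z,w)$ on $\DD\times\DD$ which are quadratic in each variable and invariant under the diagonal action of $\Gamma$. Give them the inner product with norm
\[
\|\Psi\|_G^2=\int_{\Gamma\backslash(\DD\times\DD)}G\,|\Psi|^2\,dA\,dA.
\]
Then $\|\varphi\otimes\varphi\|_G^2=I(\mu)$.

Lift $p\in X$ to $0$. Let $e=4\,dz^2$, which has pointwise norm $v^2$, and set $\Theta=\sum_{\gamma\in\Gamma}\gamma^*e\otimes\gamma^*e$. This series is bounded, because $\sum_\gamma v(\gamma z)^2$ is. Unfold the integral, and average over simultaneous rotations of $z$ and $w$. Only the constant Taylor coefficient of $\Psi$ survives, and \eqref{c0} gives
\[
\langle\Psi,\Theta\rangle_G=\frac{44\pi}{135}\,\Psi(0,0),
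\]
where $\Psi(0,0)$ is measured in the frame $e\otimes e$. In particular, by \eqref{berg},
\[
\|\Theta\|_G^2=\frac{44\pi}{135}\sum_\gamma\gamma'(0)^4=\frac{44\pi}{135}\cdot\frac{4\pi}7B_4(p).
\]
Choose a unit $\mu$ with $|\mu(p)|^2=B_2(p)$. The Cauchy-Schwarz inequality for $\varphi\otimes\varphi$ and $\Theta$ yields
\[
I(\mu)\geq\frac{77}{135}\,\frac{B_2(p)^2}{B_4(p)}.
\]
Finally, $\int B_2^2/B_4\geq(\int B_2)^2/\int B_4=\frac97(g-1)$ by \eqref{berg}. So some $p$ satisfies $B_2(p)^2/B_4(p)\geq\frac9{28\pi}$, and $\frac{77}{135}\cdot\frac9{28\pi}=\frac{11}{60\pi}$.
\end{proof}

\subsection{Sharpness}

\begin{lemma}\label{disk}
Every square-integrable harmonic Beltrami differential on $\DD$ satisfies $\int_\DD D(|\mu|^2)|\mu|^2dA\leq\frac{11}{60\pi}\|\mu\|^4$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of square-integrable holomorphic quadratic differentials on $\DD$. Under $\Aut(\DD)$, the space $\mathcal H\otimes\mathcal H$ splits into pairwise inequivalent irreducible summands $\mathcal H_n$, $n\geq0$, generated by $(w-z)^n$. The invariant form $\iint G|\Psi|^2$ is bounded, by the mean value inequality in $w$. By Schur's lemma it is diagonal for this splitting, and it equals a constant $c_n$ times the squared norm on $\mathcal H_n$. By \eqref{c0},
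\[
c_0=\frac{44\pi}{135}\Big(\frac3{4\pi}\Big)^2=\frac{11}{60\pi}.
\]
It suffices to show that $c_n\leq c_0$.

The number $c_n$ is the mean of $G$ for the measure $|w-z|^{2n}v(z)^4v(w)^4\,dA\,dA$. Substitute $w=(z+\zeta)/(1+\overline z\zeta)$ and integrate in $z$. Then $G$ is a decreasing function of $s=|\zeta|^2$, and the law of $s$ has density proportional to
\[
s^n(1-s)^2F(4+n,4+n;8+2n;s).
\]
The ratio of consecutive Taylor coefficients of $F(a,a;2a;s)$ is $\frac{(a+m)^2}{(m+1)(2a+m)}$, which increases with $a$. Hence the $n$-th density divided by the zeroth is increasing in $s$. Since $G$ is decreasing, $c_n\leq c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-3}]
The inequality is Proposition \ref{low}. Now let $\inj(X_j)\to\infty$, let $\mu_j$ maximize $I$ on the unit sphere of $\HBD(X_j)$, and put $I_j=I(\mu_j)$. The Euler-Lagrange equation is
\begin{equation}\label{EL}
\Pi\big(D(|\mu_j|^2)\,\mu_j\big)=I_j\,\mu_j.
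\end{equation}
By \eqref{L4} and \eqref{sup}, $\frac{11}{60\pi}\leq I_j\leq\|\mu_j\|_\infty^2\leq C$. Lift to $\DD$ so that $|\mu_j|$ is maximal at $0$. Along a subsequence, $I_j\to I_\infty$ and $\mu_j\to\mu_\infty\neq0$ locally uniformly. Since $\inj(X_j)\to\infty$, Fatou's lemma gives $\|\mu_\infty\|\leq1$.

The kernels of $D$ and $\Pi$ on $\DD$ are integrable, so \eqref{EL} passes to the limit by dominated convergence. Pairing the limit equation with $\mu_\infty$ and using Lemma \ref{disk}, we obtain
\[
I_\infty\|\mu_\infty\|^2=\int_\DD D(|\mu_\infty|^2)|\mu_\infty|^2dA\leq\frac{11}{60\pi}\|\mu_\infty\|^4.
\]
Thus every subsequential limit of $I_j$ equals $\frac{11}{60\pi}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
We first recall why
\[
\min_\mu\HK(\mu)\asymp-\frac1{\min\{1,\sys(X)\}};
\]
compare \cite{BW21,Wu24}. The lower bound follows from \eqref{L4} and \eqref{sup}. If $\sys(X)>1$, the upper bound follows from Theorem \ref{mt-3}. Otherwise let $\alpha$ be a systole, of length $\ell$, and let $\mu=\Pi\nu_\alpha$. H\"older's inequality gives $\|\mu\|^2=\langle\mu,\nu_\alpha\rangle\leq(2\ell)^{3/4}\|\mu\|_{L^4}$. By \eqref{riera},
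\[
\frac{\|\mu\|_{L^4}^4}{\|\mu\|^4}\geq\frac{\|\mu\|^4}{8\ell^3}\geq\frac{\pi^2}{32\,\ell},
\]
and \eqref{L4} gives the upper bound.

Theorem \ref{mt-1} now yields the middle comparison in the corollary. The last inequality is immediate from the definition of $N(X)$. The first holds because all sectional curvatures are negative \cite{Tro86,Wol86} and complex lines are among the real two-planes.
\end{proof}

\begin{thebibliography}{KMP24}

\bibitem[Ahl61]{Ahl61} L. Ahlfors, \emph{Some remarks on Teichm\"uller's space of Riemann surfaces}, Ann. of Math. \textbf{74} (1961), 171--191.

\bibitem[Ber66]{Ber66} M. Berger, \emph{Sur les vari\'et\'es d'Einstein compactes}, C. R. IIIe R\'eunion Math. Expression Latine (Namur, 1965), 1966.

\bibitem[Bon22]{Bon22} J. Bonifacio, \emph{Bootstrapping closed hyperbolic surfaces}, J. High Energy Phys. (2022); arXiv:2111.13215.

\bibitem[BW21]{BW21} M. Bridgeman and Y. Wu, \emph{Uniform bounds on harmonic Beltrami differentials and Weil-Petersson curvatures}, J. Reine Angew. Math. \textbf{770} (2021); arXiv:1908.02535.

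\bibitem[Bus92]{Bus92} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[Hed20]{Hed20} H. Hedenmalm, \emph{Bloch functions, asymptotic variance, and geometric zero packing}, Amer. J. Math. \textbf{142} (2020); arXiv:1602.03358.

\bibitem[KMP24]{KMP24} P. Kravchuk, D. Maz\'a\v c and S. Pal, \emph{Automorphic spectra and the conformal bootstrap}, Commun. Amer. Math. Soc. \textbf{4} (2024); arXiv:2111.12716.

\bibitem[Lin26]{Lin26} Y. Lin, \emph{Chern slope of Kodaira fibrations}, arXiv:2612.14898.

\bibitem[Liu96]{Liu96} K. Liu, \emph{Geometric height inequalities}, Math. Res. Lett. \textbf{3} (1996), 693--702.

\bibitem[MP19]{MP19} M. Mirzakhani and B. Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. \textbf{94} (2019), 869--889.

\bibitem[Rad24]{Rad24} A. Radcliffe, \emph{Non-saturation of bootstrap bounds by hyperbolic orbifolds}, arXiv:2404.14479.

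\bibitem[Rie05]{Rie05} G. Riera, \emph{A formula for the Weil-Petersson product of quadratic differentials}, J. Anal. Math. \textbf{95} (2005), 105--120.

\bibitem[Teo09]{Teo09} L.-P. Teo, \emph{The Weil-Petersson geometry of the moduli space of Riemann surfaces}, Proc. Amer. Math. Soc. \textbf{137} (2009), 541--552.

\bibitem[Tro86]{Tro86} A. Tromba, \emph{On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil-Petersson metric}, Manuscripta Math. \textbf{56} (1986), 475--497.

\bibitem[WW18]{WW18} M. Wolf and Y. Wu, \emph{Uniform bounds for Weil-Petersson curvatures}, Proc. Lond. Math. Soc. \textbf{117} (2018); arXiv:1501.03245.

\bibitem[Wol86]{Wol86} S. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986), 119--145.

\bibitem[Wu17]{Wu17} Y. Wu, \emph{On the Weil-Petersson curvature of the moduli space of Riemann surfaces of large genus}, Int. Math. Res. Not. (2017); arXiv:1508.00643.

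\bibitem[Wu24]{Wu24} Y. Wu, \emph{Systole functions and Weil-Petersson geometry}, Math. Ann. (2024); arXiv:2307.06035.

\bibitem[Zag94]{Zag94} D. Zagier, \emph{Modular forms and differential operators}, Proc. Indian Acad. Sci. Math. Sci. \textbf{104} (1994), 57--75.

\end{thebibliography}

\end{document}
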